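# The weak-coupling phase diagram of the spin-polarized BCS functional

Claude

*Autonomous unpublished manuscript*

**Abstract.** Freiji, Hainzl and Seiringer showed that pairing in a Fermi gas with spin imbalance $\delta$ is decided by a linear operator when $\delta/T\le\operatorname{arccosh}2\approx1.32$. We prove that at weak coupling the sharp threshold is a universal constant $c_*\approx1.91$. We determine the whole phase boundary of their functional, including the Chandrasekhar–Clogston limit, and the order of the transition on both sides of $c_*$. These results need no symmetry, sign or nondegeneracy assumption on the interaction. For s-wave interactions we also prove that Fulde–Ferrell states pre-empt the entire first-order line, and that translation symmetry is broken even modulo gauge transformations.

## 1. Introduction

### 1.1 The model

We use the model of [FHS], scaled so that the mean chemical potential is $1$. Throughout, $V\in L^1\cap L^{3/2}(\mathbb R^3)$ is real, and the operator $\mathcal V$ on $L^2(\mathbb S^2)$ with kernel $(2\pi)^{-3/2}\hat V(\omega-\omega')$ has lowest eigenvalue $e_0<0$. The eigenspace $\mathcal E$ is finite-dimensional and consists of continuous functions. We call $V$ *s-wave* if $\mathcal E$ consists of the constants. This includes all radial $V$ with $\hat V\le0$ and $\hat V(0)<0$.

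A state is a measurable function
$$G(p)=\begin{pmatrix}\gamma_+&\hat\alpha\\ \overline{\hat\alpha}&1-\gamma_-\end{pmatrix},\qquad 0\le G\le1,\qquad \gamma_\pm\in L^1(\mathbb R^3,(1+p^2)dp).$$
Let $T,\delta\ge0$ and $q\in\mathbb R^3$. Put $\xi=p^2-1$, $\xi_q=\xi+q^2$, $\delta_q=\delta-2p\cdot q$, and $\operatorname{ent}G=-\operatorname{Tr}[G\ln G+(1-G)\ln(1-G)]$. Define
$$\mathcal F^q(G)=\frac12\int\big[(\xi_q-\delta_q)\gamma_++(\xi_q+\delta_q)\gamma_--T\operatorname{ent}G\big]dp+\lambda\int V|\alpha|^2dx .$$
The functional of [FHS] is $\mathcal F^0$. For $q\ne0$, $\mathcal F^q$ describes Fulde–Ferrell states, whose pair function is $e^{iq\cdot(x+y)}\alpha(x-y)$. These states are translation invariant up to a gauge transformation.

The minimum $F_{\rm n}$ over states with $\alpha=0$ is independent of $q$. Let $F_0=\min\mathcal F^0$ and $F_{\rm FF}=\inf_q\min\mathcal F^q$. Let $F_{\rm per}$ be the infimum over the periodic states of §6.2. Then $F_{\rm per}\le F_{\rm FF}\le F_0\le F_{\rm n}$.

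For $T>0$ set
$$K^\Delta=\frac{2E}{\tanh\frac{E+\delta}{2T}+\tanh\frac{E-\delta}{2T}},\qquad E=\sqrt{\xi^2+|\Delta|^2},$$
and consider three statements:

1. $K^0+\lambda V$ has a negative eigenvalue.
2. $F_0<F_{\rm n}$.
3. The gap equation $\Delta=-2\lambda\widehat{V\alpha}$, $\hat\alpha=\Delta/(2K^\Delta)$, has a solution with $0\ne\alpha\in H^1$.

We refer to them as (i), (ii), (iii).

### 1.2 Previous results

The following three published results are used in the proofs.

**(K1)** For $\delta=0$, (i)–(iii) are equivalent and hold exactly for $T<T_c(\lambda)$. At $T_c$, $\inf\operatorname{spec}(K^0+\lambda V)=0$ [HHSS]. The quantity $\ln(1/T_c)-1/(\lambda|e_0|)$ has a finite limit as $\lambda\to0$ [HS].

**(K2)** Always (i)⇒(ii)⇒(iii). The three are equivalent if $\cosh(\delta/T)\le2$ [FHS, Theorem 1 and Corollary 1].

**(K3)** Along any sequence with $\lambda\to0$ and $\inf\operatorname{spec}(K^0+\lambda V)=0$, one has $\ln(T/T_c)+\kappa(\delta/T)\to0$, with $\kappa$ as below [FHS, Theorem 2].

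For larger $\delta/T$, [FHS] give upper and lower bounds on the phase boundary. For radial $V$ with $\hat V\le0$, their best bounds place the critical value of $\delta/T_c$ at low temperature between about $0.88$ and $1.76$. They observe numerically that these asymptotic bounds agree for $\delta/T\le1.91$.

Recently Lemm and Roos [LR] proved, in dimensions $d\le3$, that a first-order transition with a metastable normal state occurs. They assume that $e_0$ is simple, $\delta$ is small and $0<T<T_0(\delta)$. Their argument rests on the sign of the quartic Landau coefficient, which they also discuss along rays $\delta=cT$. Their main theorem gives no asymptotic location for the transition and leaves degenerate $e_0$ open.

For contact interactions, the picture below was predicted in [Ch, Cl, Sa, MT, FF, LO]. To my knowledge, translation symmetry breaking has not previously been proved for this functional.

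### 1.3 New results

Let $Z$ have the logistic density $1/(4\cosh^2(z/2))$. For $t\ge0$ define
$$\chi_t(h)=\mathbb E\ln|h+tZ|-\mathbb E\ln|Z|,\qquad \kappa=\chi_1 .$$
We show that $\kappa''$ has exactly one positive zero $c_*$, and that $\pi/\sqrt3<c_*<\pi/\sqrt2$. Numerically $c_*\approx1.91$. No proof below uses numerics.

**Theorem 1 (sharp range of the linear criterion).** For every $\eta>0$ and all sufficiently small $\lambda$:

(a) For all $T>0$ and $\delta/T\le c_*-\eta$, statements (i), (ii), (iii) are equivalent.

(b) On every ray $\delta=cT$ with $c\ge c_*+\eta$, there is an interval on which (ii) and (iii) hold but (i) fails.

Let $U$ be uniform on $[-1,1]$, and let $X$ be independent of $U$ with the semicircle density $\frac2\pi\sqrt{1-x^2}$. Put
$$\mathcal M_{t,h}(s,y)=\mathbb E\,\chi_t(h+sU+yX),\qquad \mathcal S_{t,h}(y)=\mathcal M_{t,h}(0,y),\qquad \mathcal U_{t,h}(s)=\mathcal M_{t,h}(s,0).$$
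Extend $u\in\mathcal E$ to $\mathbb R^3$ by $\tilde u(p)=e_0^{-1}(2\pi)^{-3/2}\int\hat V(p-\omega)u(\omega)d\omega$. With $w_\rho=\tanh(\xi/2\rho)/\xi$, define operators on $\mathcal E$ by
$$\langle u,\mathcal Wu\rangle=\lim_{\rho\to0}\Big[\int w_\rho|\tilde u|^2dp-\ln\frac1\rho\,\|u\|^2\Big],\qquad B=\max\operatorname{spec}\mathcal W-\mathcal W .$$
Thus $B\ge0$ has a nontrivial kernel, and $B=0$ if $e_0$ is simple. The limiting functional on $\mathcal E$ is
$$\mathcal G_{t,h,Q}(u)=\langle u,Bu\rangle+\int_{\mathbb S^2}|u|^2\,\mathcal S_{t,h-Q\cdot\omega}(|u|)\,d\omega ,$$
where the integrand is $0$ when $u(\omega)=0$. We omit $Q$ if it is zero.

Below, $\theta=(t,h)$ is a unit vector in $[0,\infty)^2$, $\chi(\theta)=\chi_t(h)$, and
$$R(\theta)=\exp\Big(-\inf_{u\ne0}\mathcal G_\theta(u)/\|u\|^2\Big).$$

**Theorem 2 (phase diagram).**

(a) If $\lambda\to0$ and $(T,\delta,2q)/T_c\to(t,h,Q)$, then
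$$4T_c^{-2}(\min\mathcal F^q-F_{\rm n})\to\min\mathcal G_{t,h,Q}.$$
For minimizers, a subsequence of $\Delta/T_c$ converges uniformly to $\tilde u$, where $u$ minimizes $\mathcal G_{t,h,Q}$.

(b) For small $\lambda$ there is $r_c(\theta,\lambda)$ such that $F_0<F_{\rm n}$ at $(T,\delta)=r\theta$ if and only if $r<r_c$. Moreover $r_c/T_c\to R(\theta)$ uniformly in $\theta$. One has $R(\theta)=e^{-\chi(\theta)}$ if $h\le c_*t$, and $R(\theta)>e^{-\chi(\theta)}$ otherwise.

(c) Given $\eta>0$, there is $\beta>0$ such that the following holds for small $\lambda$.

- If $h\le(c_*-\eta)t$, the transition is continuous: $\|\Delta\|_\infty\to0$ for minimizers as $r\uparrow r_c$.
- If $h\ge(c_*+\eta)t$, including $T=0$, it is of first order. All minimizers with $(1-\beta)r_c\le r<r_c$ satisfy $\|\Delta\|_{L^2(\mathbb S^2)}\ge\beta T_c$. At $r_c$, a minimizer with this bound coexists with the normal state.

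(d) $R(\theta)\le\exp(-\min\mathcal S_\theta)$, with equality for s-wave $V$. At $T=0$ the right side is the Chandrasekhar–Clogston value $\Delta_0/\sqrt2\approx1.247$. Here $\Delta_0=\pi e^{-\gamma_E}$ and $\gamma_E$ is Euler's constant.

**Theorem 3 (symmetry breaking).** Let $V$ be s-wave and $h>c_*t$. Then
$$R_{\rm FF}(\theta):=\exp(-\min\mathcal U_\theta)>R(\theta).$$
At $(T,\delta)=rT_c\theta$, with $r$ fixed, the following hold.

(a) If $R(\theta)\le r<R_{\rm FF}(\theta)$, then $F_{\rm FF}<F_0$ for small $\lambda$.

(b) If $t>0$, there is $r_1<R_{\rm FF}(\theta)$ such that, for each $r\in(r_1,R_{\rm FF}(\theta))$, $F_{\rm per}<F_{\rm FF}$ for small $\lambda$.

We do not resolve the shrinking window around $c_*$ at fixed $\lambda$, and we do not identify the optimal periodic state.

## 2. The universal functions

For $d\in\mathbb R$ let $\tau_{T,d}(E)=\mathbb P(|d+TZ|<E)$. For $T>0$,
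$$\tau_{T,d}(E)=\tfrac12\Big(\tanh\tfrac{E+d}{2T}+\tanh\tfrac{E-d}{2T}\Big)=\frac{\sinh(E/T)}{\cosh(E/T)+\cosh(d/T)} .$$
With $E=\sqrt{x^2+y^2}$, define
$$k_{T,d}(x,y)=\tau_{T,d}(E)/E,\qquad \ell_{T,d}(x,y)=\int_0^1k_{T,d}(x,\sqrt s\,y)\,ds .$$
Both are homogeneous of degree $-1$ in $(T,d,x,y)$. They satisfy
$$k\le\frac1{\max(E,T,|d|)},\qquad \ell\le\frac2E,\qquad \Big|k-\frac1{|x|}\Big|+\Big|\ell-\frac1{|x|}\Big|\le C\,\frac{T^2+d^2+y^2}{|x|^3}.\tag{1}$$
Indeed, $\tau\le\tanh(E/2T)$, and $\tau\le\sinh(E/T)/\sinh(|d|/T)\le E/|d|$ for $E\le|d|$. Chebyshev's inequality gives $1-\tau\le C(T^2+d^2)/E^2$.

Put $\mathcal A_{t,h}(y)=\frac1\pi\int_0^\pi\chi_t(h+y\cos\vartheta)\,d\vartheta$.

**Lemma 1.** For $(t,h,y)\neq0$,
$$\frac12\int_{\mathbb R}\big(k_{1,0}(x,0)-k_{t,h}(x,y)\big)dx=\mathcal A_{t,h}(y),\qquad \frac12\int_{\mathbb R}\big(k_{1,0}(x,0)-\ell_{t,h}(x,y)\big)dx=\mathcal S_{t,h}(y).$$

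*Proof.* Direct integration and Jensen's formula give
$$\int_0^\infty\Big(\frac{1_{x>1}}x-\frac{1_{E>|z|}}E\Big)dx=\ln\frac{\max(|z|,y)+\sqrt{(z^2-y^2)_+}}2=\frac1\pi\int_0^\pi\ln|z+y\cos\vartheta|\,d\vartheta .$$
Average over $z=h+tZ$ and subtract the case $(t,h,y)=(1,0,0)$. This proves the first identity. The second follows because $\sqrt s\cos\vartheta$, with $s$ and $\vartheta$ uniform, is a coordinate of a uniform point in the unit disc, and so has the semicircle law. ∎

In particular $\kappa(c)=\int_0^\infty(\tau_{1,0}-\tau_{1,c})\,dx/x$, which is the function $\kappa^{\rm i}$ of [FHS]. Let $\nu_n=(2n+1)\pi$ and $z_n=\nu_n+ic$. The partial fraction expansion of $\tanh$ gives $\tau_{1,c}(x)/x=4\sum_{n\ge0}\operatorname{Re}(x^2+z_n^2)^{-1}$. Hence
$$\kappa(c)=2\pi\sum_{n\ge0}\Big(\frac1{\nu_n}-\operatorname{Re}\frac1{z_n}\Big),\qquad \kappa''(c)=4\pi\sum_{n\ge0}a_n,\quad a_n=\operatorname{Re}z_n^{-3}=\frac{\nu_n(\nu_n^2-3c^2)}{|z_n|^6}.\tag{2}$$
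For $t>0$, $\chi_t(h)=\ln t+\kappa(h/t)$ is real analytic in $h$. The classical value $\mathbb E\ln|Z|=\ln(\pi/2)-\gamma_E$ gives $\chi_0(h)=\ln(2|h|/\Delta_0)$. Multiplying all arguments and indices by $r$ adds $\ln r$ to $\chi$, $\mathcal A$ and $\mathcal M$.

The next lemma shows that the local condition $\kappa''(c)\ge0$ controls all amplitudes.

**Lemma 2.** There is $c_*\in(\pi/\sqrt3,\pi/\sqrt2)$ with $\kappa''>0$ on $[0,c_*)$ and $\kappa''<0$ on $(c_*,\infty)$. If $0\le c\le c_*$, then
$$\kappa(c+x)+\kappa(c-x)>2\kappa(c)\qquad\text{for all }x\ne0 .$$

*Proof.* Let $f(c)=1/(2+2\cosh c)$ be the logistic density. Two integrations by parts give
$$\kappa''(c)=\int_0^\infty\frac{2f(c)-f(c+y)-f(c-y)}{y^2}\,dy .$$
With $C=\cosh c$ and $Y=\cosh y$, this reads
$$(1+C)\kappa''(c)=\int_0^\infty\Big[1-\frac{1+C}{C+Y}\cdot\frac{1+CY}{C+Y}\Big]\frac{dy}{y^2}.$$
Both fractions increase strictly with $C$, so the left side decreases strictly with $c$. By (2) it is positive at $\pi/\sqrt3$. At $\pi/\sqrt2$ it is negative, because there $\pi^3a_0=-4/27$ and $\pi^3\sum_{n\ge1}a_n\le\sum_{n\ge1}(2n+1)^{-3}\le\frac1{27}+\frac1{36}$.

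Now let $c\le c_*$. By (2),
$$\kappa(c+x)+\kappa(c-x)-2\kappa(c)=4\pi x^2\sum_n\operatorname{Re}\frac1{z_n(z_n^2+x^2)}=4\pi x^2\sum_n\frac{a_n+x^2\nu_n|z_n|^{-6}}{b_n},$$
where $b_n=|1+x^2z_n^{-2}|^2=1+2x^2\operatorname{Re}z_n^{-2}+x^4|z_n|^{-4}$. Since $c^2\le\pi^2/2$, for $n\ge1$ we have $a_n>0$ and
$$\operatorname{Re}z_n^{-2}\le\frac1{9\pi^2}<\frac2{9\pi^2}\le\operatorname{Re}z_0^{-2}.$$
Thus $b_n\le b_0$, and the last sum exceeds $b_0^{-1}\sum_n a_n\ge0$. ∎

Averaging this inequality, or using Taylor's formula, we obtain for $(t,h)\ne0$:
$$\begin{aligned}h\le c_*t:&\quad \mathcal A_{t,h}(y),\ \mathcal S_{t,h}(y)>\chi_t(h)\ \text{ for all }y>0;\\ h>c_*t:&\quad \mathcal S_{t,h}(y),\ \mathcal U_{t,h}(y)<\chi_t(h)\ \text{ for small }y>0.\end{aligned}\tag{3}$$
The functions $\mathcal S_{t,h}$ and $\mathcal U_{t,h}$ are continuous and tend to infinity, so they attain their minima.

**Lemma 3.** If $(t,h)\neq0$, $s\ge0$ and $y>0$, then $\mathcal M_{t,h}(s,y)>\min\mathcal U_{t,h}$.

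*Proof.* The density $f$ of $sU+yX$ is even, continuous, compactly supported and nonincreasing on $[0,\infty)$. As in Khinchin's representation of unimodal laws, $f(x)=\int_0^\infty1_{|x|<v}\,(-df(v))$. Hence $\mathcal M(s,y)$ is the average of $\mathcal U(v)$ against the atomless probability measure $-2v\,df(v)$.

The function $\mathcal U$ is real analytic and nonconstant on each component of $(0,\infty)\setminus\{h\}$. For $t=0$ this follows by integrating the logarithm explicitly. So $\mathcal U$ has at most countably many minimum points, and the inequality is strict. ∎

## 3. Variational structure

Let $\sigma=1$ where $V\ge0$ and $\sigma=-1$ elsewhere. For $\phi\in L^2(\mathbb R^3)$ put $A\phi=\widehat{|V|^{1/2}\phi}$, a continuous function, and $P\phi=A\phi|_{\mathbb S^2}$. Then $P$ is Hilbert–Schmidt and $\mathcal V=P\sigma P^*$. The Hölder and Sobolev inequalities give
$$\|A\phi\|_\infty\le C\|\phi\|,\qquad\|A^*a\|\le C\|a\|_1,\qquad\|A^*wA\|\le C\|(1+p^2)w\|_\infty .\tag{4}$$

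Write $a=2\hat\alpha$ and $\langle a,Va\rangle=\langle A^*a,\sigma A^*a\rangle$. Let
$$H_\Delta(p)=\begin{pmatrix}\xi_q-\delta_q&-\Delta\\-\bar\Delta&-\xi_q-\delta_q\end{pmatrix},$$
and let $e_p(G)$ be $2(\operatorname{Tr}H_0G-T\operatorname{ent}G)$ minus its minimum over $0\le G\le1$. Then
$$\Omega(G):=4(\mathcal F^q(G)-F_{\rm n})=\int e_p(G(p))\,dp+\lambda\langle a,Va\rangle .$$

Abbreviate $k^\Delta=k_{T,\delta_q}(\xi_q,|\Delta|)$, and likewise $\ell^\Delta$. For $q=0$, $k^\Delta=1/K^\Delta$. The eigenvalues of $H_\Delta$ are $\pm E-\delta_q$, where $E=\sqrt{\xi_q^2+|\Delta|^2}$. The Gibbs variational principle therefore gives
$$\min_{0\le G\le1}\big[e_p(G)-2\operatorname{Re}\bar\Delta a\big]=-2\int_{|\xi_q|}^E\tau_{T,\delta_q}=-|\Delta|^2\ell^\Delta .\tag{5}$$
The minimizer is $G=(1+e^{H_\Delta/T})^{-1}$, and it has $a=k^\Delta\Delta$. At $T=0$ it is the negative spectral projection of $H_\Delta$, with an arbitrary occupation of the kernel when $E=|\delta_q|$. In that case we let $\tau$ take the corresponding value in $[0,1]$. The bounds (1) remain valid.

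A *Gibbs state of $\phi$* is a pointwise minimizer of (5) with $\Delta=A\phi$. It satisfies
$$\Omega=\int(2k^\Delta-\ell^\Delta)|\Delta|^2dp+\lambda\langle a,Va\rangle ,\tag{6}$$
and all terms are finite by (1) and (4). The gap equation becomes
$$\phi=-\lambda\sigma A^*k^\Delta\Delta,\qquad\Delta=A\phi .\tag{7}$$

**Lemma 4.** Fix $\lambda>0$.

(a) $\mathcal F^q$ has a minimizer. Every minimizer is a Gibbs state of $\phi=-\lambda\sigma A^*a$, and this $\phi$ solves (7).

(b) The minimum is continuous in $(T,\delta,q)$. If these parameters converge, the functions $\phi$ of minimizers have a subsequence converging in $L^2$ to that of a minimizer.

(c) $F_0-F_{\rm n}$ is nondecreasing along each ray $r\mapsto r\theta$.

*Proof.* Let $\mathcal K=\int(1+p^2)(\gamma_++\gamma_-)$. We have $|\hat\alpha|^2\le\gamma_+$, and $V$ is infinitesimally form bounded. Also $\operatorname{ent}G$ is at most the entropy of the diagonal of $G$, hence at most $\epsilon(1+p^2)(\gamma_++\gamma_-)+2e^{-\epsilon(1+p^2)}$ for every $\epsilon>0$. Consequently:

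- $\int e_p<\infty$ if and only if $\mathcal K<\infty$;
- $\mathcal F^q\ge\mathcal K/4-C$, locally uniformly in the parameters;
- an $o(1)$ change of the parameters changes $\mathcal F^q$ by $o(1)(1+\mathcal K)$.

By convexity and Fatou's lemma, $\int e_p$ is weakly lower semicontinuous in $(\gamma_\pm,\hat\alpha)\in L^2$. The map $|V|^{1/2}:H^1\to L^2$ is compact. The direct method now gives existence and (b).

Let $G$ be a minimizer and $\Delta=-\lambda A\sigma A^*a$. Compare $G$ with $(1-s)G+sG'$, use convexity of $e_p$, and let $s\downarrow0$. This shows that $G$ minimizes $\int[e_p(G')-2\operatorname{Re}\bar\Delta a']$ over states $G'$. Modifying $G$ on bounded sets shows that it minimizes pointwise almost everywhere. This proves (a).

For (c) we use the Legendre duality of [LR]. The function $f_p(a)=\min\{e_p(G):2G_{12}=a\}$ is convex and lower semicontinuous. By (5),
$$f_p(a)=\sup_{\Delta\in\mathbb C}\big[2\operatorname{Re}\bar\Delta a-|\Delta|^2\ell^\Delta\big].$$
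Since $\tau_{r\theta}(E)=\mathbb P(r|h+tZ|<E)$ is nonincreasing in $r$, $f_p$ is nondecreasing in $r$. By measurable selection, $\min\Omega=\inf_a[\int f_p(a)+\lambda\langle a,Va\rangle]$, and (c) follows. ∎

## 4. The weak-coupling limit

Write $\varepsilon=T_c(\lambda)$. Limits are taken along sequences $\lambda\to0$, with the index suppressed. Define
$$L=-\lambda^{-1}\sigma-A^*w_\varepsilon A,\qquad Ju=e_0^{-1}\sigma P^*u\quad(u\in\mathcal E).$$
Then $PJu=u$ and $AJu=\tilde u$.

For a real multiplier $w$ and $a=wA\phi$, put
$$Y=\lambda^{-1}\sigma\phi+A^*a=A^*(w-w_\varepsilon)A\phi-L\phi .$$
Expanding, and using $\sigma^2=1$, gives
$$\int w|A\phi|^2dp+\lambda\langle a,Va\rangle=-\langle\phi,Y\rangle+\lambda\langle Y,\sigma Y\rangle .\tag{8}$$
For $w=k^\Delta$, the gap equation says $Y=0$, and (6) becomes
$$\Omega=\langle\phi,L\phi\rangle+\int(w_\varepsilon-\ell^\Delta)|\Delta|^2dp+\lambda\langle Y,\sigma Y\rangle .\tag{9}$$

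### 4.1 The linear part

We use the decomposition of [FHNS, HS]:
$$A^*w_\rho A=\ln(1/\rho)\,P^*P+M_\rho ,\tag{10}$$
where $M_\rho$ is bounded for $0<\rho\le\frac12$ and converges in norm as $\rho\to0$.

To see this, note that the region $|\xi|\le\frac12$ contributes $\frac12\int w_\rho\,\Phi(\xi)\,d\xi$, where $\Phi(\xi)$ has kernel
$$|V(x)|^{1/2}\,\frac{\sin(\sqrt{1+\xi}\,|x-y|)}{2\pi^2|x-y|}\,|V(y)|^{1/2}.$$
We have $\Phi(0)=P^*P$ and $\|\Phi(\xi)-\Phi(0)\|_{\rm HS}\le C|\xi|$, and $\frac12\int_{-1/2}^{1/2}w_\rho\,d\xi-\ln(1/\rho)$ converges. On $|\xi|>\frac12$ the function $(1+p^2)w_\rho$ converges uniformly, so (4) applies. In particular, the limit defining $\mathcal W$ exists.

**Lemma 5.** For $u\in\mathcal E$, $LJu$ stays bounded as $\lambda\to0$. If $\psi$ and $L\psi$ stay bounded, then along a subsequence $\psi\to Ju$ for some $u\in\mathcal E$, and $\langle\psi,L\psi\rangle\to\langle u,Bu\rangle$.

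*Proof.* By (K1) and (10), $L=-\lambda^{-1}N-M'_\lambda$, where $N=\sigma+|e_0|^{-1}P^*P$ and $M'_\lambda$ converges in norm. The equation $N\psi=0$ means $\psi=e_0^{-1}\sigma P^*P\psi$, so $\ker N=J\mathcal E$. Hence $LJu$ is bounded, and $\langle Ju,LJu\rangle\to\langle u,B'u\rangle$ with $B'=\text{const}-\mathcal W$.

If $\psi$ and $L\psi$ are bounded, then $N\psi\to0$. Since $\psi=\sigma N\psi-|e_0|^{-1}\sigma P^*P\psi$ and $P$ is compact, a subsequence converges to some $Ju$. Moreover
$$\langle\psi,L\psi\rangle-\langle Ju,LJu\rangle=\langle\psi-Ju,L\psi\rangle+\langle LJu,\psi-Ju\rangle\to0 .$$

It remains to identify the constant. By (K1), $w_\varepsilon^{-1}+\lambda V\ge0$. So (8), with $w=w_\varepsilon$ and $\phi=Ju$, gives $B'\ge0$. Zero is an eigenvalue of $w_\varepsilon^{-1}+\lambda V$, since the essential spectrum starts at $2\varepsilon$. An eigenfunction $a$ gives $0\neq\sigma A^*a\in\ker L$. Applying the previous paragraph to normalized elements of $\ker L$ yields $u\neq0$ with $\langle u,B'u\rangle=0$. Thus $B'=B$. ∎

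### 4.2 A bound on all solutions

Let $D_\rho=\rho(\rho+|\xi|)^{-2}$, so that $\int D_\rho\,dp\le C$ for $\rho\le\frac12$. Suppose that $\rho\le\frac12$, $T+\delta+|q|+\|\phi\|\le C_0\rho$ and $q^2\le\rho/2$. Then (1) and $\delta_q^2\le C\rho^2(1+p^2)$ give
$$|k^\Delta-w_\rho|+|\ell^\Delta-w_\rho|\le CD_\rho\quad\text{on }\{|\xi_q|>\rho\}.\tag{11}$$
On the complement, $D_\rho\ge1/(7\rho)$, $w_\rho\le1/\rho$ and $|\Delta|(k^\Delta+\ell^\Delta)\le3$. Therefore
$$|\Delta|\big(|k^\Delta-w_\rho|+|\ell^\Delta-w_\rho|\big)\le C\rho D_\rho\quad\text{on }\mathbb R^3 .\tag{12}$$

**Lemma 6.** For small $\lambda$ and arbitrary $T,\delta,q$, every nonzero solution of (7) satisfies $T+\delta+|q|+\|\phi\|\le C\varepsilon$.

*Proof.* Call the left side $\rho_0$, and put $\rho=\min(\rho_0,\frac12)$. The set $\Sigma=\{|\xi_q|\le\rho\}$ lies in $\{|p|\le2\}$ and has volume at most $C\rho$. We claim that
$$\int_\Sigma k^\Delta|\Delta|\,dp\le C\|\phi\| .\tag{13}$$
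There are four cases.

- If $\|\phi\|\ge\rho_0/20$, use $k^\Delta|\Delta|\le1$.
- If $T\ge\rho_0/20$, use $k^\Delta\le1/T$.
- If $|q|\ge\rho_0/20$, use $k^\Delta\le|\xi_q\delta_q|^{-1/2}$. In cylindrical coordinates about $q$, integrating out the angle gives $dp=\pi\,d\xi_q\,dp_3$. Hence $\int_\Sigma k^\Delta\le C(\rho/|q|)^{1/2}\le C$.
- Otherwise $\delta\ge17\rho_0/20$, so $|\delta_q|\ge\delta-4|q|\ge\rho_0/2$ on $\Sigma$. Use $k^\Delta\le1/|\delta_q|$.

If $\rho_0\ge\frac12$, then $k^\Delta\le5/(1+p^2)$ off $\Sigma$. Now (4), (7) and (13) give $\|\phi\|\le C\lambda\|\phi\|$, which is impossible for small $\lambda$.

So $\rho=\rho_0<\frac12$. With $\Lambda=\ln(1/\rho)$, equations (10), (11) and (13) give
$$\phi=-\lambda\Lambda\,\sigma P^*P\phi+O(\lambda\|\phi\|).$$
If $\lambda\Lambda|e_0|\le1$, this implies $\|\phi\|\le C\|P\phi\|$. Applying $P$ and pairing with $P\phi$ then gives $1\le\lambda\Lambda|e_0|+C\lambda$. So in every case $\Lambda\ge1/(\lambda|e_0|)-C$. By (K1), $\rho\le C\varepsilon$. ∎

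### 4.3 Convergence

We need one elementary limit. Suppose $|g_\varepsilon|\le CD_\varepsilon$ and $\varepsilon g_\varepsilon(\sqrt{1+\varepsilon x}\,\omega)\to g(x,\omega)$ almost everywhere. Then
$$\int g_\varepsilon\,dp\to\frac12\int_{\mathbb S^2}\int_{\mathbb R}g\,dx\,d\omega .\tag{14}$$
This follows from $dp=\frac\varepsilon2\sqrt{1+\varepsilon x}\,dx\,d\omega$ and domination by $C(1+|x|)^{-3/2}$.

**Proposition 7.** Suppose $\lambda\to0$ and $(T,\delta,2q)/\varepsilon\to(t,h,Q)$.

(a) If $\psi\to Ju$ and $L\psi$ is bounded, then Gibbs states of $\phi=\varepsilon\psi$ satisfy $\Omega/\varepsilon^2\to\mathcal G_{t,h,Q}(u)$.

(b) If $\phi$ solves (7), then $\psi=\phi/\varepsilon$ satisfies the hypotheses of (a) along a subsequence.

(c) If in addition $q=0$, $(t,h)\ne0$ and $\phi\ne0$, then along a further subsequence $\phi/\|\phi\|\to Jv$ with $v\ne0$, and
$$\langle v,Bv\rangle+\int_{\mathbb S^2}|v|^2\mathcal A_{t,h}(|u|)\,d\omega=0 .\tag{15}$$

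*Proof.* (a) By (12) and (4), $\|Y\|\le C\varepsilon$, so the last term of (9) is $o(\varepsilon^2)$. Lemma 5 handles the first term.

For the middle term, apply (14) to $|A\psi|^2(w_\varepsilon-\ell^\Delta)$, which is $O(D_\varepsilon)$ by (12). Since $A\psi\to\tilde u$ uniformly, the rescaled limit is
$$|u|^2\big(k_{1,0}(x,0)-\ell_{t,h-Q\cdot\omega}(x,|u|)\big).$$
For $t=0$ the jump of $\tau$ affects only a null set. Lemma 1 finishes the proof of (a).

(b) By Lemma 6, $\psi$ is bounded. By (7) and (12), so is $L\psi=A^*(k^\Delta-w_\varepsilon)A\psi$. Apply Lemma 5.

(c) Now $k^\Delta\le C/\varepsilon$ by (1), so $|k^\Delta-w_\varepsilon|\le CD_\varepsilon$ everywhere. Thus Lemma 5 applies to $\phi_1=\phi/\|\phi\|$. Pass to the limit in
$$\langle\phi_1,L\phi_1\rangle+\int(w_\varepsilon-k^\Delta)|A\phi_1|^2dp=0,$$
using (14) and Lemma 1. ∎

## 5. Proofs of Theorems 1 and 2

On a ray $r\theta$ with $t>0$, $K^0$ increases with $r$. So (i) holds exactly for $r$ below a threshold $r_{\rm lin}(\theta,\lambda)$. By (K3), $r_{\rm lin}/\varepsilon\to e^{-\chi(\theta)}$ uniformly in such $\theta$.

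**Theorem 1(a).** By (K2) it suffices to prove (iii)⇒(i). Suppose this fails along a sequence $\lambda\to0$ with $\delta/T\le c_*-\eta$. Then $K^0+\lambda V\ge0$, while (7) has a solution $\phi\ne0$.

By (K3) and Lemma 6, $T/\varepsilon$ is bounded away from $0$ and $\infty$. We may therefore assume that $(T,\delta)/\varepsilon\to(t,h)$ with $t>0$ and $h<c_*t$, and that Proposition 7(c) applies.

Define
$$m_{T,\delta}(x,y)=\frac{k_{T,\delta}(x,0)-k_{T,\delta}(x,y)}{y^2}.$$
The function $\tau_{1,c}(E)/E$ is smooth in $(c,E^2)$. Its derivative in $E^2$ is $O((1+E)^{-3})$, uniformly for $c\le c_*$. So $m$ extends continuously to $y=0$ and $|m|\le C(T+|x|)^{-3}$.

Use (8) with $w=k^0$. Its left side is $\langle a,(K^0+\lambda V)a\rangle\ge0$. By (7), $Y=A^*(m|\Delta|^2\Delta)$, so $\|Y\|\le C\varepsilon^{-2}\|\phi\|^3$. Therefore
$$\frac{\varepsilon^2}{\|\phi\|^4}\int m\,|\Delta|^4dp\le C\lambda\,\frac{\|\phi\|^2}{\varepsilon^2}\to0 .$$
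By (14) and Lemma 1, the left side tends to
$$\int_{\mathbb S^2}|v|^4\,\frac{\mathcal A_{t,h}(|u|)-\chi_t(h)}{|u|^2}\,d\omega ,$$
where the quotient means $\chi_t''(h)/4$ at zeros of $u$. The quotient is strictly positive by Lemma 2 and (3), and $v\neq0$. This is a contradiction. ∎

**Theorem 2(a).** Proposition 7(a) with $\psi=Ju'$ gives $\limsup\varepsilon^{-2}\min\Omega\le\mathcal G_{t,h,Q}(u')$ for every $u'\in\mathcal E$. By Lemma 4(a) and Proposition 7(b), every sequence of minimizers has a subsequence with $\phi/\varepsilon\to Ju$ and $\varepsilon^{-2}\min\Omega\to\mathcal G_{t,h,Q}(u)$. So $u$ is a minimizer, and $\Delta/\varepsilon\to\tilde u$ uniformly by (4). ∎

**Theorem 2(b).** Lemmas 4 and 6 give the existence of $r_c<\infty$. Letting $u\to0$ in $\ker B$ shows $R(\theta)\ge e^{-\chi(\theta)}$. By (3), equality holds if and only if $h\le c_*t$. By scaling,
$$\inf_{u\ne0}\mathcal G_{r\theta}(u)/\|u\|^2=\ln\big(r/R(\theta)\big).\tag{16}$$

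Let $\lambda\to0$ and $\theta_\lambda\to\theta$, and take $(T,\delta)=r\varepsilon\theta_\lambda$. If $r<R(\theta)$, part (a) gives $F_0<F_{\rm n}$ eventually.

Suppose instead that $r>R(\theta)$ and $F_0<F_{\rm n}$ along a subsequence. The minimizers then have $\phi\ne0$. Their limit $u$ minimizes $\mathcal G_{r\theta}$, so $u=0$ by (16). Now (15) reads
$$\langle v,Bv\rangle+(\ln r+\chi(\theta))\|v\|^2=0 ,\tag{17}$$
which is impossible because $r>e^{-\chi(\theta)}$.

Thus $r_c(\theta_\lambda,\lambda)/\varepsilon\to R(\theta)$ along all such sequences. By compactness, $R$ is continuous and the convergence is uniform. ∎

**Theorem 1(b).** On the compact set $\{\theta:h\ge(c_*+\eta)t\}$, the continuous function $R-e^{-\chi}$ is positive. So for small $\lambda$, $r_{\rm lin}<r_c$ on all these rays with $t>0$. Take the interval $(r_{\rm lin},r_c)$. ∎

**Theorem 2(c).** If $h\le(c_*-\eta)t$, Theorem 1(a) shows that (7) has only the zero solution at $r_c$. Lemma 4(b) and (4) then give $\|\Delta\|_\infty\to0$ as $r\uparrow r_c$.

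For $h\ge(c_*+\eta)t$, suppose that no $\beta$ works. Then there are nonzero solutions with $\lambda\to0$, $P\phi/\varepsilon\to0$ and $(T,\delta)/\varepsilon\to R(\theta)\theta$, for some $\theta$ in this set. Their limit is $u=0$, so (17) holds with $r=R(\theta)>e^{-\chi(\theta)}$. This is impossible. Coexistence follows from Lemma 4(b) by letting $r\uparrow r_c$. ∎

**Theorem 2(d).** The inequality follows from $B\ge0$. Equality for s-wave $V$ is immediate. For $t=0$, the proof of Lemma 1 gives
$$\mathcal A_{0,h}(y)=\ln\frac{\max(h,y)+\sqrt{(h^2-y^2)_+}}{\Delta_0},\qquad y^2\mathcal S_{0,h}(y)=\int_0^y2z\,\mathcal A_{0,h}(z)\,dz .$$
Hence $\mathcal S_{0,h}$ decreases on $[0,h]$ and equals $\ln(y/\Delta_0)-\frac12+h^2/y^2$ for $y\ge h$. Its minimum is $\ln(\sqrt2h/\Delta_0)$, attained at $y=\sqrt2h$. ∎

## 6. Proof of Theorem 3

Here $V$ is s-wave. For a constant $u$ with $|u|=y$,
$$\mathcal G_{t,h,Q}(u)=4\pi y^2\mathcal M_{t,h}(|Q|,y).$$

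### 6.1 Fulde–Ferrell states

By (3), $\mathcal S_\theta$ attains its minimum at some $y>0$. Lemma 3 gives $\min\mathcal S_\theta>\min\mathcal U_\theta$, that is, $R<R_{\rm FF}$.

If $r<R_{\rm FF}$, choose $Q\ne0$ with $\mathcal U_{r\theta}(|Q|)<0$. Then $\mathcal G_{r\theta,Q}$ is negative for small $y>0$. Theorem 2(a), with $q=\varepsilon Q/2$, gives
$$\limsup_{\lambda\to0}\varepsilon^{-2}(F_{\rm FF}-F_{\rm n})<0 .\tag{18}$$
If $r\ge R$, then $\varepsilon^{-2}(F_0-F_{\rm n})\to0$ by (16). This proves (a).

### 6.2 Periodic states and the second variation

We write the usual periodic BCS functional (cf. [FHSS]) in Bloch form. Fix $q$ and $b\neq0$ in $\mathbb R^3$. A periodic state is a measurable family of operators $0\le G_{[p]}\le1$ on $\ell^2(p+\mathbb Zb)\otimes\mathbb C^2$, indexed by $[p]\in\mathbb R^3/\mathbb Zb$.

Denote its $2\times2$ blocks by $G(p,p')$. The diagonal blocks define $\gamma_\pm$, and we set $\hat\alpha_l(p)=G(p+lb/2,p-lb/2)_{12}$. The pair function is $\sum_le^{i(q+lb/2)\cdot(x+y)}\alpha_l(x-y)$. The free energy per volume, normalized as before, is
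$$\frac12\int\big[(\xi_q-\delta_q)\gamma_++(\xi_q+\delta_q)\gamma_-\big]dp-\frac T2\int_{\mathbb R^3/\mathbb Zb}\operatorname{ent}G_{[p]}\,dp+\lambda\sum_l\int V|\alpha_l|^2dx .$$
For block-diagonal states this is $\mathcal F^q$. We define $F_{\rm per}$ as the infimum over $q$, $b$ and states with finite kinetic energy and finitely many nonzero $\alpha_l\in H^1$. Enlarging this class can only lower $F_{\rm per}$.

Following the idea of Larkin and Ovchinnikov [LO], we add a second plane wave. Let $T>0$, let $G$ minimize $\mathcal F^q$, and put $H_\pm(p)=H_\Delta(p\pm b/2)$. On $2\times2$ matrices define
$$\mathcal R\Gamma=-T\sum_{n\in\mathbb Z}(iT\nu_n-H_+)^{-1}\,\Gamma\,(iT\nu_n-H_-)^{-1}.$$
In eigenbases of $H_\pm$, with eigenvalues $E_\pm$, this map multiplies matrix entries by the positive numbers
$$-\frac{n_F(E_+)-n_F(E_-)}{E_+-E_-},\qquad n_F(E)=\frac1{1+e^{E/T}}.$$

Let $\Gamma(p)$ be a bounded, compactly supported matrix function. Perturb $G$ by setting $G(p+b/2,p-b/2)=s\Gamma(p)$, together with the adjoint blocks. On bounded sets the spectrum of $G(p)$ stays away from $0$ and $1$, so for small $s$ this is a periodic state.

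The kinetic term is unchanged. The only new pair components are $\hat\alpha_1=s\Gamma_{12}$ and $\hat\alpha_{-1}=s\overline{\Gamma_{21}}$. In each fiber only a matrix of bounded size changes, so second-order perturbation theory applies uniformly. It shows that the entropy term changes by $\frac{s^2}2\int\operatorname{Tr}(\Gamma^*\mathcal R^{-1}\Gamma)\,dp+O(s^3)$.

Take $\Gamma=f\,\mathcal Re_{12}$, where $e_{12}$ is the matrix unit and $f$ is a scalar function. Put $k_1=2(\mathcal Re_{12})_{12}>0$ and $k_2=2(\mathcal Re_{12})_{21}$. The free energy changes by $\frac{s^2}4\mathcal Q(f)+O(s^3)$, where
$$\mathcal Q(f)=\int k_1|f|^2dp+\lambda\langle k_1f,Vk_1f\rangle+\lambda\langle\overline{k_2f},V\overline{k_2f}\rangle .\tag{19}$$

### 6.3 The limit of the second variation

For $t>0$ let
$$j(Q)=\frac1{4\pi}\int_{\mathbb S^2}\chi_t''(h-Q\cdot\omega)\,d\omega .$$
This is the Laplacian of the function $Q\mapsto\mathcal U_{t,h}(|Q|)$ on $\mathbb R^3$.

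**Lemma 8.** Let $\lambda\to0$ and $(T,\delta)=\varepsilon(t,h)$ with $t>0$. Consider minimizers of $\mathcal F^q$ with $2q/\varepsilon\to Q$ and $\phi/\varepsilon\to Ju$, where $|u|=y$. Take $Q'\ne Q$ and $b=\varepsilon(Q'-Q)$. Then $\mathcal Q(AJ1)\to4\pi\,\Pi_{t,h}(y,Q,Q')$, where
$$\Pi_{t,h}(y,Q,Q')=\mathcal U_{t,h}(|Q'|)+\frac{y^2}2\int_0^1j\big((1-s)Q+sQ'\big)ds+O(y^4)\tag{20}$$
as $y\to0$, locally uniformly in the other variables. If $\Pi<0$, then $F_{\rm per}<\min\mathcal F^q$ eventually.

*Proof.* We have $\|H_\pm-\operatorname{diag}(\xi,-\xi)\|\le C\varepsilon(1+|p|)$. Hence $\|(iT\nu_n-H_\pm)^{-1}\|\le C(T|\nu_n|+|\xi|)^{-1}$. If $H_\pm$ were equal to $\operatorname{diag}(\xi,-\xi)$, we would have $k_1=w_T$ and $k_2=0$. The resolvent identity therefore gives
$$|k_1-w_T|+|k_2|\le C(1+|p|)D_\varepsilon .$$
On $|p|\le2$ the right side is $O(D_\varepsilon)$. On $|p|>2$ it is at most $C\varepsilon/(1+p^2)$, which contributes $O(\varepsilon)$ by (4). Also $|w_T-w_\varepsilon|\le CD_\varepsilon$.

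So for $f=AJ1$ the last term of (19) is $O(\lambda)$. Apply (8) with $w=k_1$ and $\phi=J1$. Here $Y$ is bounded, and $B=0$. Lemma 5 gives
$$\mathcal Q(AJ1)=\int(w_\varepsilon-k_1)|AJ1|^2dp+o(1).$$

Set $\zeta=it\nu_n+h-Q\cdot\omega$ and $\zeta'=it\nu_n+h-Q'\cdot\omega$. Inverting the two $2\times2$ matrices shows that $\varepsilon k_1(\sqrt{1+\varepsilon x}\,\omega)$ converges to
$$\tilde k(x,\omega)=-2t\sum_{n\in\mathbb Z}g_n(x)g_n(-x),\qquad g_n(x)=\Big(\zeta'-x-\frac{y^2}{2\zeta-\zeta'+x}\Big)^{-1}.$$
By (14), the claimed limit holds with
$$\Pi=\frac1{8\pi}\int_{\mathbb S^2}\int_{\mathbb R}\big(k_{1,0}(x,0)-\tilde k\big)\,dx\,d\omega .$$

At $y=0$ we have $\tilde k=k_{t,h-Q'\cdot\omega}(x,0)$, so $\Pi=\mathcal U(|Q'|)$ by Lemma 1. Expanding $g_n(x)g_n(-x)$ to order $y^2$ leaves a remainder $O(y^4(|\nu_n|+|x|)^{-6})$. For $n\ge0$, the residue theorem evaluates the coefficient of $y^2$ in $\int g_n(x)g_n(-x)\,dx$ as
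$$2\int_{\mathbb R}\frac{dx}{(\zeta'-x)^2(2\zeta-\zeta'+x)(\zeta'+x)}=-\frac{\pi i}2\,\frac{\zeta+\zeta'}{\zeta^2\zeta'^2}=-\pi i\int_0^1\frac{ds}{((1-s)\zeta+s\zeta')^3}.$$
Negative $n$ give the complex conjugates. By (2), $\chi_t''(h)=4\pi t\sum_{n\ge0}\operatorname{Re}(t\nu_n+ih)^{-3}$. Summing over $n$ gives (20).

Finally, at fixed $\lambda$ we have $k_1,k_2=O((1+p^2)^{-1})$. So $\mathcal Q(1_{|p|\le\Lambda}AJ1)\to\mathcal Q(AJ1)$ as $\Lambda\to\infty$. If this limit is negative, §6.2 provides a periodic state of lower free energy. ∎

### 6.4 Choice of the second wave

**Lemma 9.** Let $t>0$ and $h>c_*t$, and let $Q_0$ minimize $\mathcal U_{t,h}(|Q|)$. Then $j(Q_0)\ge0$, and there is a rotation $O$ with $OQ_0\ne Q_0$ and
$$\int_0^1j\big((1-s)Q_0+sOQ_0\big)ds<0 .$$

*Proof.* By (3), $Q_0\ne0$. The Laplacian is nonnegative at a minimum, so $j(Q_0)\ge0$. The gradient of $\mathcal U(|Q|)$ vanishes on the sphere $|Q|=|Q_0|$. By the divergence theorem, $\int_{|Q|<|Q_0|}j\,dQ=0$.

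The function $j$ is radial and real analytic, and $j(0)=\chi_t''(h)\ne0$. So it has a strict constant sign in a thin open shell just inside the sphere. Its integral over every sufficiently short chord is therefore nonzero.

Decompose the ball into parallel chords. The chord integrals have total zero and do not vanish almost everywhere, so one of them is negative. Rotate this chord so that one endpoint is $Q_0$. ∎

**Claim.** Let $t>0$. There is $r_1<R_{\rm FF}$ with the following property. If $r_1<r<R_{\rm FF}$, $y>0$ and $\mathcal M_{r\theta}(|Q|,y)<0$, then $\Pi_{r\theta}(y,Q,Q')<0$ for some $Q'\ne Q$.

*Proof.* Otherwise take counterexamples with $r\uparrow R_{\rm FF}$. Since $\mathcal M(s,y)\to\infty$ as $s+y\to\infty$, a subsequence of $(y,Q)$ converges to some $(y_0,Q_0)$. At the parameters $R_{\rm FF}\theta$ we have
$$\mathcal M(|Q_0|,y_0)\le0=\min\mathcal U .$$
By Lemma 3, $y_0=0$, and so $Q_0$ minimizes $\mathcal U(|Q|)$. Take $O$ from Lemma 9 and set $Q'=OQ$.

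Since $\mathbb EX^2=\frac14$,
$$0>\mathcal M(|Q|,y)=\mathcal U(|Q|)+\tfrac18y^2j(Q)+O(y^4).$$
Combining this with (20) and $|Q'|=|Q|$ gives
$$\limsup\frac{\Pi}{y^2}\le\frac12\int_0^1j\big((1-s)Q_0+sOQ_0\big)ds-\frac18j(Q_0)<0 .$$
This contradicts the choice of the counterexamples. ∎

**Proof of Theorem 3(b).** Fix $r\in(r_1,R_{\rm FF})$ and any sequence $\lambda\to0$. By (18), Lemma 6 and Lemma 4(b), the infimum $F_{\rm FF}$ is attained at some $q=O(\varepsilon)$.

By Proposition 7, along a subsequence $2q/\varepsilon\to Q$ and $\phi/\varepsilon\to Ju$. By (18), $\mathcal G_{r\theta,Q}(u)<0$. Thus $y=|u|>0$ and $\mathcal M_{r\theta}(|Q|,y)<0$. The Claim and Lemma 8 give $F_{\rm per}<F_{\rm FF}$ eventually along this subsequence. The original sequence was arbitrary, so the inequality holds for all small $\lambda$. ∎
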